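# Bayes and MDL learn the weak closure of the model: an exact criterion for consistency under misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünwald and Langford showed by example that Bayesian and MDL inference can be inconsistent when the model is wrong. We determine when this happens. Under a moment condition, a set of bad hypotheses loses its posterior mass exponentially fast, for every prior that supports near-optimal hypotheses, if and only if its *weak closure* fits the data strictly worse than the best hypothesis. If the weak closure fits strictly better, some such prior makes Bayes and MDL converge to the bad set. The criterion gives the exact threshold in the learning rate and in the tail of the prior. We use it to characterize the models and classifier classes that are safe for every distribution, to find the critical learning rate of nonparametric regression, and to answer a question of Grünwald and Langford about the Bayes classifier.

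## 1. Introduction

Grünwald and Langford [GL] constructed a classification problem on which Bayes and two-part MDL overfit forever, although the best classifier has large prior mass. Grünwald [G] then asked for "precise conditions under which misspecification is harmful".

### Previous results

Write $\mu$ for the least error rate in a class of classifiers, and $H$ for the binary entropy in bits.

*Sufficient conditions.* Consistency is known when the model or prior satisfies a compactness, entropy, sieve or concentration condition [B, KV, RSM, M]. With suitable tempering, it is also known when the model behaves like a convex one, in the sense of the central condition [vE+, GM].

*Worst cases.* Zhu and Srebro [ZS] found the worst limiting error of MDL over all classes and distributions, for every penalty multiplier. For the standard multiplier it is $1-2^{-H(\mu)}$. This was extended to PAC-Bayes rules in [ZOS]. These results do not say which models fail. For the Bayes classifier, [GL] bound the time-averaged error by $H(\mu)$ and leave open whether the bound holds at all large sample sizes.

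*Mechanism.* Grünwald and van Ommen [GvO] observed inconsistency in simulations of heteroskedastic regression. They traced it to mixtures of hypotheses that fit better than every single hypothesis. This cannot be the whole criterion, since it already occurs in two-point models, where Bayes is consistent.

### New results

The deciding object is the weak closure, which lies between the norm closure and the closed convex hull.

1. **An exact criterion** (Theorems 1 and 2). For a given model, distribution, learning rate and prior tail, we compute the worst-case exponential rate of the posterior mass of any set. The formula involves only one observation. The same threshold governs MDL.
2. **Safe models** (Theorem 3). For densities bounded above and below, the usual guarantees for correct models extend to every dominated truth if and only if the norm closure of the model is weakly closed.
3. **Classification** (Theorem 5). Bayes and MDL are consistent for all distributions and priors if and only if the class is universally Glivenko–Cantelli.
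4. **Regression** (Theorem 6). For a dense function class and a Gaussian likelihood of variance $\sigma^2$, the critical learning rate is $\sigma^2/\tau^2$, where $\tau^2$ is the sub-Gaussian constant of the noise. With unknown variance, *every* departure from homoskedastic Gaussian noise makes Bayes inconsistent for some prior.
5. **The Bayes classifier** (Theorem 7). The bound $H(\mu)$ can fail at infinitely many sample sizes. The sharp bound is $2(1-2^{-H(\mu)})$.

To my knowledge these statements are new. The criterion concerns the worst prior with a given tail. It does not decide consistency for each individual prior. Exactly at the threshold, it decides exponential consistency only.

### Ideas used

Our upper bound adapts Schwartz's weak-neighbourhood argument [S] and the use of powers of the prior in [BC, Z]. For correct models, oscillating densities are a recognized cause of inconsistency [BSW, WLP, BFW]. Growth rates against composite i.i.d. hypotheses have been expressed as limits of $n$-sample divergences [W]. Lemma C is the Poisson invariance used in [R, LE].

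## 2. The criterion

Let $Z,Z_1,Z_2,\dots$ be i.i.d. with law $P$. A *model* is a jointly measurable family of functions $q_\theta(z)\in[0,\infty)$, indexed by a measurable space $\Theta$ with measurable singletons. The $q_\theta$ may be densities, conditional densities or exponentiated negative losses. Logarithms are natural. Put
$$L_n(\theta)=\prod_{i\le n}q_\theta(Z_i),\qquad R(g)=-E\log g(Z),\qquad R^*=\inf_\theta R(q_\theta).$$
We assume that $R^*<\infty$ and that, for some $\gamma>0$,
$$\sup_\theta E\,q_\theta(Z)^\gamma<\infty. \tag{M}$$

Condition (M) holds for every $\gamma$ if the densities are uniformly bounded or the losses are nonnegative. It holds with $\gamma=1$ for any density model after dividing by the true density, which does not change the inference.

For a prior $\Pi$ and a learning rate $\eta>0$, the posterior is
$$\Pi_n(A)=\int_A L_n^\eta\,d\Pi\Big/\int_\Theta L_n^\eta\,d\Pi .$$
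For discrete $\Pi$, the MDL estimator $\hat\theta_n$ maximizes $\Pi\{\theta\}L_n(\theta)^\eta$. Ordinary Bayes and MDL have $\eta=1$. We use three definitions.

- $\Pi$ is a *KL prior* if $\Pi\{\theta:R(q_\theta)<R^*+\varepsilon\}>0$ for all $\varepsilon>0$.
- Every prior has *order* $1$. A prior has order $\alpha\in(0,1)$ if it is discrete and $\sum_\theta\Pi\{\theta\}^{\alpha'}<\infty$ for all $\alpha'>\alpha$.
- *$\alpha$-weights* are positive summable numbers $w_k=k^{-1/\alpha+o(1)}$. Rissanen's universal prior, used in [GL], is an example with $\alpha=1$.

For $0<\beta<\gamma$ and $A\subseteq\Theta$, let $K_\beta(A)$ be the weak closure of $\{q_\theta^\beta:\theta\in A\}$ in the reflexive space $L^{\gamma/\beta}(P)$. By (M), it is weakly compact. By the Eberlein–Šmulian theorem, it consists of the weak limits of sequences $q_{\theta_k}^\beta$ with $\theta_k\in A$. Here $u_k\rightharpoonup g$ just means that $E[u_k1_S]\to E[g1_S]$ for every event $S$.

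Define the **relaxed risk**
$$\boxed{\,R_\beta(A)=\frac1\beta\,\inf_{g\in K_\beta(A)}R(g).\,}$$

In the next two theorems, $A$ is measurable, $\eta>0$, $\alpha\in(0,1]$ and $\alpha\eta<\gamma$.

**Theorem 1 (growth of the marginal likelihood).**

(a) For every prior of order $\alpha$, almost surely
$$\limsup_n\frac1n\log\int_AL_n^\eta\,d\Pi\le-\eta R_{\alpha\eta}(A).$$

(b) If $A$ is infinite, there are distinct $\theta_1,\theta_2,\dots\in A$ such that, for any $\alpha$-weights, almost surely
$$\lim_n\frac1n\log\sum_kw_kL_n(\theta_k)^\eta=\lim_n\frac1n\log\max_kw_kL_n(\theta_k)^\eta=-\eta R_{\alpha\eta}(A).$$

**Theorem 2 (the criterion).** Let $\Delta=R_{\alpha\eta}(A)-R^*$.

(a) If $\Delta>0$, then for every KL prior of order $\alpha$, almost surely
$$\limsup_n\frac1n\log\Pi_n(A)\le-\eta\Delta .$$
If the prior is discrete, then also $\hat\theta_n\notin A$ eventually.

(b) Let $A$ be infinite, which is automatic if $\Delta<0$. Fix any $\alpha$-weights with sum $1$ and any countable $\Theta_0\subseteq\Theta$. There is a list of distinct hypotheses, containing $\Theta_0$ and beginning with any prescribed hypothesis, on which these weights form a KL prior satisfying
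$$\lim_n\frac1n\log\Pi_n(A)=-\eta\max(\Delta,0)\quad\text{a.s.}$$
If $\Delta<0$, then for this prior, almost surely, $\Pi_n(A)\to1$ exponentially fast and $\hat\theta_n\in A$ eventually.

(c) If $\Delta<0$ and $\delta>0$, there is a discrete KL prior of order $\alpha$ under which, almost surely, infinitely often some single point of $A$ has posterior mass above $1-\delta$.

Thus **the posterior mass of $A$ vanishes exponentially for all KL priors of order $\alpha$ if and only if $R_{\alpha\eta}(A)>R^*$.** For finite $A$, the "only if" is trivial, since then $R_\beta(A)=\min_{\theta\in A}R(q_\theta)$.

The learning rate and the prior tail enter only through their product. Part (c) shows that averaging over the posterior does not in general repair a failure.

**Example.** In [GL], the bad classifiers are correct on easy points and guess independently on hard points, which have probability $2\mu'$. At noise rate $0$, their likelihoods converge weakly to the function $g$ that equals $1$ on easy points and $1/2$ on hard points. The inequality $R(g)<R^*$ reads $\mu'<H(\mu)/2$, which is their condition.

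If the bad classifiers instead err independently at rate $\mu'$, then $g=1-\mu'$. This gives the threshold $1-2^{-H(\mu)}$ of [ZS].

## 3. Proofs of Theorems 1 and 2

We often use the following consequence of Markov's inequality and Borel–Cantelli: if $W_n\ge0$, then almost surely $W_n\le n^2EW_n$ eventually.

**Lemma A.**

(i) The function $\psi(\beta)=-\beta R_\beta(A)$, with $\psi(0)=0$, is convex on $[0,\gamma)$. On $(0,\gamma)$, $R_\beta(A)$ is nonincreasing, and it is either identically $+\infty$ or finite and continuous.

(ii) If $h>0$ and $E|\log h|<\infty$, then
$$R_\beta(A)\ge R(h)-\frac1\beta\log\sup_{\theta\in A}E(q_\theta/h)^\beta .$$

*Proof.* (i) Let $\beta=(1-t)\beta_0+t\beta_1$ with $0<t<1$, and let $q_{\theta_k}^\beta\rightharpoonup g$. Pass to a subsequence along which $q_{\theta_k}^{\beta_i}\rightharpoonup g_i$ for $i=0,1$, with $g_i=1$ if $\beta_i=0$. For $x,y\ge0$,
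$$x^{1-t}y^t=\inf_{s\in\mathbb Q_{>0}}\big[(1-t)s^{-t}x+ts^{1-t}y\big].$$
Linear inequalities pass to weak limits, so $g\le g_0^{1-t}g_1^t$ almost surely. Taking $E\log$ proves convexity.

By (M) and Jensen's inequality, $\psi<\infty$. So if $\psi$ is finite at one interior point, convexity makes it finite and continuous at all interior points. Finally, $\psi(\beta)/\beta$ is nondecreasing because $\psi(0)=0$.

(ii) Let $c$ be the supremum. Every $g\in K_\beta(A)$ satisfies $E[g\min(h^{-\beta},N)]\le c$ for all $N$, and hence $E[g/h^\beta]\le c$. Apply Jensen's inequality. ∎

By (i), the function $\beta\mapsto\beta(R^*-R_\beta(A))$ is convex and vanishes at $0$. Therefore, if $R_\beta(A)>R^*$ for some $\beta$, there is a single **critical rate** $\eta_c\in(0,\gamma]$. We have $\Delta>0$ for $\alpha\eta<\eta_c$, and $\Delta<0$ for $\eta_c<\alpha\eta<\gamma$.

The next lemma is the reason weak limits matter. A prior can imitate a weak limit on samples of every size.

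**Lemma B.** If $R_\beta(A)<\infty$, there is a discrete probability measure $\nu$ on $A$ with
$$\liminf_n\frac1n\log\int L_n^\beta\,d\nu\ge-\beta R_\beta(A)\quad\text{a.s.}$$

*Proof.* Take $g\in K_\beta(A)$ with $R(g)<\infty$, and a sequence $u_k=q_{\theta_k}^\beta\rightharpoonup g$. Put $p=\gamma/\beta$ and fix $n$.

The tensor powers $u_k^{\otimes n}$ are bounded in $L^p(P^n)$. Their integrals over each measurable rectangle converge to that of $g^{\otimes n}$. Indicators of rectangles span a dense subspace of the dual space, so $u_k^{\otimes n}\rightharpoonup g^{\otimes n}$.

By Mazur's lemma, finite convex combinations of the $u_k^{\otimes n}$ approach $g^{\otimes n}$ in norm. Since $g>0$ almost surely, there is a finitely supported probability $\nu_n$ on $A$ with
$$P^n\Big(\int L_n^\beta\,d\nu_n<\frac12\prod_{i\le n}g(Z_i)\Big)\le2^{-n}. \tag{1}$$

Let $\nu_g=\sum_n\nu_n/(n(n+1))$. Borel–Cantelli and the strong law give
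$$\liminf_n\frac1n\log\int L_n^\beta \,d\nu_g\ge-R(g)\quad\text{a.s.}$$
Take $\nu=\sum_j2^{-j}\nu_{g_j}$, where $R(g_j)\to\beta R_\beta(A)$. ∎

**Lemma C.** Let $T_1<T_2<\cdots$ be a unit-rate Poisson process. Let $V_k\ge0$ be i.i.d., independent of it, with mean $v\in(0,\infty)$.

(i) $\Pr(\sup_kV_k/T_k<v/s)=e^{-s}$ for $s>0$.

(ii) Let $\alpha\in(0,1)$, $\delta>0$ and $W_k=(V_k/T_k)^{1/\alpha}$. With a positive probability that depends only on $\alpha$ and $\delta$, some index $J$ satisfies
$$W_J\ge v^{1/\alpha}\qquad\text{and}\qquad\sum_{k\ne J}W_k\le\delta W_J .$$

*Proof.* By the marking and mapping theorems, the points $vT_k/V_k$ with $V_k>0$ form a Poisson process. Its mean number of points in $(0,s]$ is $E[sV_1/v]=s$. So it is a unit-rate process $T_1'<T_2'<\cdots$, which gives (i).

The event in (ii) holds if $T_1'\le1$ and
$$\sum_{k\ge2}(T_k'-T_1')^{-1/\alpha}\le\delta\,(T_1')^{-1/\alpha}.$$
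The left side is almost surely finite and is independent of $T_1'$. Hence this has positive probability. ∎

**Lemma D.** Let $r\in\mathbb R$. Suppose $F_{j,n}\in[0,\infty)$ are random variables with $\limsup_n\frac1n\log F_{j,n}\le r$ almost surely for each $j$. Then there are constants $\varepsilon_j>0$ with
$$\limsup_n\frac1n\log\sum_j\varepsilon_jF_{j,n}\le r\quad\text{a.s.}$$

*Proof.* The variable $Y_j=\sup_nF_{j,n}e^{-n(r+1/j)}$ is almost surely finite. Choose $\varepsilon_j$ with $\Pr(\varepsilon_jY_j>2^{-j})\le2^{-j}$. Then $\sum_j\varepsilon_jY_j<\infty$ almost surely. For each $J$, the terms with $j\ge J$ therefore sum to $O(e^{n(r+1/J)})$. The finitely many other terms have exponential rate at most $r$. ∎

### Proof of Theorem 1(a)

First let $\alpha=1$, and allow $\Pi$ to be any finite measure. Fix a real $r<\eta R_\eta(A)$.

For each $g\in K_\eta(A)$, monotone convergence gives $\delta>0$ such that $h=g+\delta$ satisfies $E\log h<-r$. The function $1/h$ is bounded and $E[g/h]<1$. Hence $\{u:E[u/h]<1\}$ is a weakly open neighbourhood of $g$.

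By compactness, finitely many of these neighbourhoods cover $K_\eta(A)$. Call their functions $h_1,\dots,h_m$, and put $A_j=\{\theta\in A:E[q_\theta^\eta/h_j]<1\}$. Then
$$\int_AL_n^\eta\,d\Pi\le\sum_{j\le m}\Big(\prod_{i\le n}h_j(Z_i)\Big)\int_{A_j}\prod_{i\le n}\frac{q_\theta(Z_i)^\eta}{h_j(Z_i)}\,d\Pi(\theta).$$
Each integral on the right has bounded mean, so it is almost surely $O(n^2)$. By the strong law, each leading product is eventually at most $e^{-nr}$. Letting $r\uparrow\eta R_\eta(A)$ proves the claim.

For $\alpha<1$, take $\alpha'\in(\alpha,1)$ with $\alpha'\eta<\gamma$. We have
$$\Big(\sum_{\theta\in A}\Pi\{\theta\}L_n(\theta)^\eta\Big)^{\alpha'}\le\sum_{\theta\in A}\Pi\{\theta\}^{\alpha'}L_n(\theta)^{\alpha'\eta}.$$
The right side has finite mean, so these sums are almost surely finite. The first case, applied to the finite measure $\Pi\{\theta\}^{\alpha'}$, bounds the required limit superior by $-\eta R_{\alpha'\eta}(A)$. Let $\alpha'\downarrow\alpha$ and use Lemma A(i). ∎

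### Proof of Theorem 1(b)

Put $\beta=\alpha\eta$. By (a), we only need a lower bound on the maximum, and we may assume $R_\beta(A)<\infty$.

Take $\nu$ from Lemma B. Independently of the data, draw $\zeta_1,\zeta_2,\dots$ i.i.d. from $\nu$ and an independent Poisson process $(T_k)$. Given the data, apply Lemma C(i) with
$$V_k=L_n(\zeta_k)^\beta,\qquad v=\int L_n^\beta\, d\nu,\qquad s=n .$$
By Borel–Cantelli, eventually
$$\sup_k\frac{L_n(\zeta_k)^\beta}{T_k}\ge \frac1n\int L_n^\beta\, d\nu .$$
Also $\inf_kT_k/k>0$ almost surely. By Fubini's theorem, some deterministic sequence $(\theta_k)$ in $A$ therefore satisfies
$$\liminf_n\frac1n\log\sup_k\frac{L_n(\theta_k)^\beta}{k}\ge-\beta R_\beta(A)\quad\text{a.s.} \tag{2}$$
Delete repetitions, and pad with other points of $A$ if only finitely many remain. This can only increase the supremum.

By (2), there are indices $k_n$ with $L_n(\theta_{k_n})^\beta/k_n\ge e^{-n\beta R_\beta(A)-o(n)}$. We show that they grow at most exponentially. Put $p=\gamma/\beta$ and fix $s\in(1,p)$. By (M), the variable $S_n=\sum_kk^{-s}L_n(\theta_k)^\gamma$ has mean at most $e^{O(n)}$. So almost surely $S_n\le e^{O(n)}$. Since
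$$k_n^{\,p-s}\big(L_n(\theta_{k_n})^\beta/k_n\big)^p\le S_n,$$
we get $\log k_n=O(n)$. Hence $w_{k_n}\ge k_n^{-1/\alpha}e^{-o(n)}$, and
$$w_{k_n}L_n(\theta_{k_n})^\eta\ge\big(L_n(\theta_{k_n})^\beta/k_n\big)^{1/\alpha}e^{-o(n)}\ge e^{-n\eta R_\beta(A)-o(n)}.\qquad∎$$

### Proof of Theorem 2

Every KL prior satisfies
$$\liminf_n\frac1n\log\int L_n^\eta\,d\Pi\ge-\eta R^*\quad\text{a.s.} \tag{3}$$
To see this, restrict the prior to $\{\theta:R(q_\theta)<R^*+\varepsilon\}$ and apply Jensen's inequality and the strong law. For a discrete prior, a single atom in this set shows that (3) also holds for the largest term.

**(a)** Combine (3) with Theorem 1(a).

**(b)** Enlarge $\Theta_0$ so that it contains a sequence whose risks tend to $R^*$. Start with the sequence from Theorem 1(b), and put the prescribed hypothesis in front.

Let $\vartheta_1,\vartheta_2,\dots$ be the points of $\Theta_0$ that are still missing. Lemma D applies to $F_{j,n}=L_n(\vartheta_j)^\eta$ with $r=-\eta R^*$. Insert the $\vartheta_j$ at increasing positions $k_j\ge2^j$, chosen so that $w_{k_j}\le\varepsilon_j$.

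The original $\theta_k$ now has position $k+O(\log k)$, so the original sequence still carries $\alpha$-weights. Its sum and its largest term have exponential rate $-\eta R_{\alpha\eta}(A)$. All other terms together have rate at most $-\eta R^*$. With (3) and Theorem 1(a), this gives every assertion.

**(c)** By Lemma A(i), choose $\alpha_0<\alpha$ such that $\beta=\alpha_0\eta$ still satisfies $R_\beta(A)<R^*$. By Lemma D, choose a discrete KL prior $\Pi^0$, with weights decaying at least geometrically, whose marginal likelihood has rate at most $-\eta R^*$.

Draw $\zeta_k$ and $T_k$ as in the proof of Theorem 1(b), for this $\beta$. Use the random prior proportional to
$$\Pi^0+\sum_kT_k^{-1/\alpha_0}\delta_{\zeta_k}.$$
Almost surely, it is a KL prior of order $\alpha$.

Given the data, apply Lemma C(ii) with $V_k=L_n(\zeta_k)^\beta$. By Lemma B, $v^{1/\alpha_0}$ is exponentially larger than the contribution of $\Pi^0$. Let $E_n$ be the event that a point of $A$ has posterior mass above $1-\delta$. Since $1/(1+\delta)>1-\delta$, we get $\liminf_n\Pr(E_n)>0$, jointly over the prior and the data.

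*Fixing the prior.* By the reverse Fatou lemma, some realization of the prior has $\limsup_nP(E_n)>0$. For this prior, $E_n$ occurs infinitely often with positive probability. That event is invariant under finite permutations of the data. By the Hewitt–Savage law, it has probability one. ∎

## 4. Which models are safe for every truth?

Let $\lambda$ be a probability measure on a countably generated space. Let $\mathcal M$ be a model of $\lambda$-densities with $1/C\le p\le C$. Conditional models are included by letting $\lambda$ have the covariate distribution as a marginal.

Put $A_\varepsilon=\{p\in\mathcal M:R(p)\ge R^*+\varepsilon\}$. We call Bayes *consistent* if $\Pi_n(A_\varepsilon)\to0$ almost surely for every $\varepsilon>0$. We call MDL consistent if its risk tends almost surely to $R^*$.

Let $K$ be the weak closure of $\mathcal M$ in $L^1(\lambda)$. A uniformly bounded, weakly convergent sequence converges against every function in $L^1(\lambda)$. By passing to subsequences, it follows that for every $P\ll\lambda$ the set $K_1(\mathcal M)$ equals $K$ modulo $P$-null sets.

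**Theorem 3.** The following are equivalent.

1. $K$ equals the norm closure of $\mathcal M$ in $L^1(\lambda)$.
2. For every $P\ll\lambda$, ordinary Bayes is consistent for every discrete KL prior with $\sum_p\Pi\{p\}^\alpha<\infty$ for some $\alpha<1$.
3. For every $P\ll\lambda$, every $\eta<1$ and every KL prior, the posterior is consistent.

The equivalence also holds for MDL with discrete priors.

For $P$ in the model, statements 2 and 3 are the familiar guarantees of [BC, Z]. Compact models, convex models and finite unions of these satisfy statement 1. So the two safe cases listed in [GL], "simple" and "convex", are instances of one condition, and that condition is necessary.

*Proof.* Assume 1. By bounded convergence, $R(g)\ge R^*$ on $K$, so $R_1(A_\varepsilon)\ge R^*$. Hoeffding's lemma and Lemma A(ii) with $h=1$ give
$$R_\beta(A_\varepsilon)\ge R^*+\varepsilon-\tfrac12\beta\log^2C .$$
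This exceeds $R^*$ for small $\beta$. By the convexity in Lemma A(i), $R_\beta(A_\varepsilon)>R^*$ for all $\beta<1$. Theorem 2(a) gives 2 and 3.

Now suppose 1 fails. Then there are $p_k\in\mathcal M$ with $p_k\rightharpoonup g$, where $g$ has $L^1$-distance $d>0$ from $\mathcal M$. The function $g$ is a density with $1/C\le g\le C$. Write $D$ for Kullback–Leibler divergence, and pass to a subsequence along which $D(g\|p_k)$ converges.

Let $P$ have density $(1-t)g+tp_m$. By Pinsker's inequality, every $p\in\mathcal M$ satisfies
$$R(p)-R(g)\ge(1-t)d^2/2-2t\log C .$$
Fix $t>0$ so small that the right side is positive. Then $R(g)<R^*$ for every choice of $m$. Next,
$$R(p_k)-R(p_m)=(1-t)\big[D(g\|p_k)-D(g\|p_m)\big]+tD(p_m\|p_k).$$
Weak convergence gives $\liminf_k\|p_m-p_k\|_1\ge\|p_m-g\|_1\ge d$. So for a large fixed $m$, the last display has limit inferior at least $td^2/4$.

With $\varepsilon=td^2/8$, we thus have $p_k\in A_\varepsilon$ eventually. Hence $R_1(A_\varepsilon)\le R(g)<R^*$. By continuity, $R_\beta(A_\varepsilon)<R^*$ for some $\beta<1$. Theorem 2(b) with $(\alpha,\eta)=(\beta,1)$ refutes 2, and with $(\alpha,\eta)=(1,\beta)$ it refutes 3. ∎

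The prior that causes the failure need not be tailored to the truth.

**Proposition 4.** There is a discrete prior $\nu$, depending only on $\mathcal M$, with the following property. Let $\eta=1$, let $\Pi$ be any prior with $\Pi\ge\delta\nu$ for some $\delta>0$, and let $D(P\|\lambda)<\infty$. Then
$$-\frac1n\log\int L_n\,d\Pi\longrightarrow\inf_{g\in K}R(g)\quad\text{a.s.}$$
Suppose also that $\inf_KR<R^*$, and that all risk-minimizing sequences in $\mathcal M$ converge in $P$-probability to one function $p^*$. Then $\Pi_n(A_\varepsilon)\to1$ almost surely for some $\varepsilon>0$.

*Proof.* Take a countable norm-dense subset of $K$. For each $g$ in it, construct $\nu_g$ as in Lemma B, using $\lambda$ in place of $P$. Make the exceptional set $N_n$ in (1) satisfy $\lambda^n(N_n)\le e^{-2n^2}$. Let $\nu$ be a mixture of all these $\nu_g$ with positive weights.

Let $f=dP/d\lambda$. By the strong law, $\prod_{i\le n}f(Z_i)\le e^{n^2}$ eventually. The part of $N_n$ on which this inequality holds has $P^n$-probability at most $e^{-n^2}$. So $N_n$ occurs only finitely often, and the lower bound of Lemma B holds under $P$ for each chosen $g$. Since $R$ is norm-continuous on $K$, this and Theorem 1(a) prove the first claim.

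For the second claim, bounded convergence gives $R(p^*)=R^*$ and
$$\sup_{p\in\mathcal M\setminus A_\varepsilon}E[p/p^*]\to1\quad\text{as }\varepsilon\downarrow0 .$$
By Lemma A(ii), $R_1(\mathcal M\setminus A_\varepsilon)>\inf_KR$ for small $\varepsilon$. Apply Theorem 1(a) to $\mathcal M\setminus A_\varepsilon$. ∎

## 5. Which classes of classifiers are safe?

Let $\mathcal C$ be a countable class of measurable maps from a standard Borel space $\mathcal X$ to $\{0,1\}$. Write $e(c)=P(c(X)\ne Y)$, write $\hat e_n(c)$ for the empirical error, and put $\mu=\inf_ce(c)$. The model of [GL] is
$$q_{c,t}(x,y)=\begin{cases}1-t,&c(x)=y,\\ t,&c(x)\ne y.\end{cases}$$

In this section $t\in[0,1/2]$, so that a classifier is not interchangeable with its negation. Bayes uses a prior $\pi$ of full support on $\mathcal C$ and an independent uniform prior on $t$. MDL maximizes $\pi(c)\Lambda_n(c)^\eta$, where
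$$\Lambda_n(c)=\max_{t\le1/2}L_n(c,t)=2^{-nH(\min(\hat e_n(c),1/2))}.$$
Consistency means that, almost surely and for each $\varepsilon>0$, the set $\{c:e(c)\ge\mu+\varepsilon\}$ has vanishing posterior mass (for Bayes) or is eventually not selected (for MDL).

The class is *universally Glivenko–Cantelli* if the strong law holds uniformly over $\mathcal C$ for every distribution. Van Handel [vH, Theorem 1.3] proved that, in this setting, this is equivalent to each of the following:

- For every distribution, all $L^1$ bracketing numbers of $\mathcal C$ are finite.
- There is no sequence $c_0,c_1,\ldots\in\mathcal C$ for which $x\mapsto(c_k(x))_k$ maps onto $\{0,1\}^{\mathbb N}$.

**Theorem 5.** Fix any $\eta>0$. Bayes is consistent for every $\pi$ and every $P$ with $\mu<1/2$ if and only if $\mathcal C$ is universally Glivenko–Cantelli. The same holds for MDL. If $\mathcal C$ is not, then any prescribed $\alpha$-weights give inconsistency for some $P$ and some enumeration of $\mathcal C$.

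So these methods are guaranteed to avoid overfitting only on classes where unpenalized empirical risk minimization already does.

*Proof.* Let $\hat t$ maximize $L_n(c,\cdot)$. For $n\ge2$ and $t=(1-1/n)\hat t+s/n$ with $s\in[0,1/2]$, we have
$$L_n(c,t)\ge(1-1/n)^n\Lambda_n(c)\ge\Lambda_n(c)/4 .$$
So the integral of $L_n(c,t)^\eta$ against the prior on $t$ lies between $4^{-\eta}\Lambda_n(c)^\eta/n$ and $\Lambda_n(c)^\eta$. For both methods it therefore suffices to compare exponential rates of $\pi(c)\Lambda_n(c)^\eta$.

If the bracketing numbers are finite, then $\sup_c|\hat e_n(c)-e(c)|\to0$ almost surely. The total score of $\{e\ge\mu+\varepsilon\}$ is then exponentially smaller than the score of one classifier whose error is close enough to $\mu$.

Otherwise take $c_0,c_1,\dots$ for which the displayed map is onto. Every probability measure lifts along a Borel surjection between standard Borel spaces. So we may prescribe the joint law of the $c_k(X)$. Define $P$ as follows.

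- With probability $1/2$ the point is easy. Then all $c_k(X)=0$ and $Y=0$.
- Otherwise it is hard. Then $c_0(X)=0$, the other $c_k(X)$ are independent fair bits, and $Y$ is Bernoulli$(1/2-\delta)$ independently of $X$.

The classifier $c_0$ is optimal among all measurable classifiers. Hence $\mu=1/4-\delta/2$, while $e(c_k)=1/4$ for $k\ge1$.

Put $\beta=\alpha\eta$. The functions $q_{c_k,1/4}^\beta$ converge weakly to a function $g$. It equals $(3/4)^\beta$ on easy points and $\frac12[(3/4)^\beta+(1/4)^\beta]$ on hard points. The strict AM–GM inequality gives $R(g)/\beta<H(1/4)\log2$. The left side does not depend on $\delta$, so for small $\delta$ it is below $H(\mu)\log2$.

Apply Theorem 1(b) to $A=\{(c_k,1/4):k\ge1\}$. Insert the other members of $\mathcal C$ as in the proof of Theorem 2(b), applying Lemma D to the variables $\Lambda_n(c)^\eta$. Their total score has rate at most $-\eta H(\mu)\log2$, and the original sequence has a strictly larger rate. Both methods therefore concentrate on classifiers with error $1/4>\mu$. ∎

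## 6. Regression

Let $Y=f^*(X)+\xi$, where $f^*\in L^2(P_X)$, $E[\xi|X]=0$ and $\sigma_*^2=E\xi^2\in(0,\infty)$. Suppose that $P_X$ is nonatomic and that $\mathcal F$ is dense in $L^2(P_X)$. On a cube, $\mathcal F$ could consist of polynomials, splines, trees or neural networks of unbounded size.

The likelihood is $\phi_\sigma(y-f(x))$, where $\phi_\sigma$ is the $N(0,\sigma^2)$ density. Put
$$B_\varepsilon=\{f\in\mathcal F:E\min(1,(f-f^*)^2)\ge\varepsilon\}.$$
Let $\tau^2\in(0,\infty]$ be the least constant such that, almost surely,
$$E[e^{s\xi}\mid X]\le e^{\tau^2s^2/2}\quad\text{for all }s .$$

**Theorem 6.**

(a) *Fixed variance $\sigma^2$.* If $\alpha\eta<\sigma^2/\tau^2$, then $\Pi_n(B_\varepsilon)\to0$ almost surely, for every $\varepsilon>0$ and every KL prior of order $\alpha$. If $\alpha\eta>\sigma^2/\tau^2$, then $\Pi_n(B_\varepsilon)\to1$ almost surely, for some $\varepsilon>0$ and some such prior.

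(b) *Unknown variance.* Let $\Theta=\mathcal F\times[\sigma_0,\infty)$ with $0<\sigma_0<\sigma_*$, and let $\eta=1$. Suppose the law of $\xi$ given $X$ is not almost surely $N(0,\sigma_*^2)$. Then for every $\sigma\in[\sigma_0,\sigma_*)$ there are $\varepsilon>0$ and a discrete KL prior with
$$\Pi_n(B_\varepsilon\times\{\sigma\})\to1\quad\text{a.s.}$$

The corresponding statements hold for MDL. If $f^*\in\mathcal F$, the bad priors can give mass $0.99$ to the best hypothesis.

Note that $\tau^2\ge\operatorname{ess\,sup}\operatorname{Var}(\xi|X)$. So even when $\sigma=\sigma_*$, any heteroskedasticity puts the critical rate below $1$. If $\tau=\infty$, no fixed learning rate is safe.

*Proof.* The likelihoods are bounded, so (M) holds for every $\gamma$. In (a), put $\beta=\alpha\eta$ and $q_*=\phi_\sigma(\xi)$. In (b), put $\beta=1$ and $q_*=\phi_{\sigma_*}(\xi)$. In both cases $R^*=R(q_*)$. Write $q_f=\phi_\sigma(Y-f(X))$.

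*Consistency in (a).* If $\beta<\sigma^2/\tau^2$, put $\kappa=\frac{\beta}{2\sigma^2}(1-\beta\tau^2/\sigma^2)>0$. Conditioning on $X$ gives, for $f\in B_\varepsilon$,
$$E(q_f/q_*)^\beta\le Ee^{-\kappa(f-f^*)^2}\le1-(1-e^{-\kappa})\varepsilon .$$
Lemma A(ii) and Theorem 2(a) give the claim.

*Finding a profitable shift.* For the inconsistency claims, put $r_u=(\phi_\sigma(\xi-u)/q_*)^\beta$. Let $G=\delta_0$ in (a), and $G=N(0,\sigma_*^2-\sigma^2)$ in (b). In both cases $\int r_u\,dG(u)=1$ pointwise. We claim that for some $u\ne0$ the set
$$S=\{x:E[r_u\mid X=x]>1\}$$
has positive probability.

In (a),
$$E[r_u|X]=E[e^{s\xi}|X]\,e^{-\sigma^2s^2/(2\beta)},\qquad s=\beta u/\sigma^2 .$$
The claim follows from $\sigma^2/\beta<\tau^2$, because by Fatou's lemma rational $s$ suffice in the definition of $\tau$.

In (b), let $Q_x$ be the conditional law of $\xi$. The function $u\mapsto E[r_u|X=x]$ has $G$-mean $1$. If it is at most $1$ for almost every $u$, it therefore equals $1$ for almost every $u$. This says that the measure $(\phi_\sigma/\phi_{\sigma_*})Q_x$ has the Laplace transform of $N(0,\sigma^2)$, which forces $Q_x=N(0,\sigma_*^2)$. The claim now follows from the hypothesis and Fubini's theorem.

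*Realizing the shift as a weak limit.* The nonatomic space $(\mathcal X,P_X)$ carries mutually independent variables $W_k\sim G$ and $I_k\sim\text{Bernoulli}(a)$. Put
$$f_k=\begin{cases}f^*+u&\text{on }S\cap\{I_k=1\},\\ f^*+W_k&\text{elsewhere.}\end{cases}$$
For bounded $b$, the centred variables $b(W_k,I_k)-Eb(W_k,I_k)$ are orthogonal, so they tend weakly to $0$. Thus $(W_k,I_k)$ is asymptotically independent of every fixed random vector. Since $\phi_\sigma$ is bounded and continuous,
$$q_{f_k}^\beta\rightharpoonup g=q_*^\beta\big(1+a1_S(r_u-1)\big).$$

By monotone convergence, as $a\downarrow0$,
$$a^{-1}E\log\big(1+a1_S(r_u-1)\big)\longrightarrow E[1_S(r_u-1)]>0 .$$
Fix $a$ small enough that $R(g)/\beta<R^*$. We also have
$$\liminf_kE\min(1,(f_k-f^*)^2)\ge aP_X(S)\min(1,u^2)>0 .$$

Replace $f_k$ by an element of $\mathcal F$ within $1/k$ in $L^2$. Since $\phi_\sigma^\beta$ and $z\mapsto\min(1,z^2)$ are Lipschitz, both conclusions persist. So for small $\varepsilon$, the relaxed risk of the bad set is below $R^*$. Theorem 2(b) completes the proof. ∎

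## 7. The exact worst case of the Bayes classifier

We return to the model of Section 5. As in [GL], we now let $t$ range over $[0,1]$, with a fixed prior density $\rho\ge\rho_0>0$, and we take $\eta=1$. The Bayes classifier $c_n^{\mathrm B}$ predicts a label of largest posterior predictive probability.

**Theorem 7.** Let $0<\mu<1/2$ and $\kappa=2^{-H(\mu)}$.

(a) For every countable class, every prior of full support and every $P$ with $\inf_ce(c)=\mu$,
$$\limsup_ne(c_n^{\mathrm B})\le2(1-\kappa)\quad\text{a.s.}$$

(b) For every $a_0<2(1-\kappa)$, there is such a problem in which, almost surely, $e(c_n^{\mathrm B})\ge a_0$ infinitely often. Moreover, $\limsup_nP(e(c_n^{\mathrm B})\ge a_0)>0$.

By strict concavity, $2(1-2^{-h})>h$ for $0<h<1$. So the time-averaged bound $H(\mu)$ of [GL] does not extend to all large sample sizes, either almost surely or in probability. At $\mu=0.05$, the two bounds are about $0.286$ and $0.360$.

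*Proof of (a).* The prior is a KL prior, and $R^*\le-\log\kappa$. By Lemma A(ii) with $h=1$ and Theorem 2(a), the set $\{(c,t):Eq_{c,t}\le\kappa-\varepsilon\}$ has vanishing posterior mass.

Let $\bar q_n(Z)=\int q_{c,t}(Z)\,d\Pi_n$ be the predictive probability of the true label at a fresh point $Z$. It follows that $\liminf_nE_Z\,\bar q_n(Z)\ge\kappa$. An error requires $1-\bar q_n(Z)\ge1/2$, so Markov's inequality gives the bound. ∎

*Proof of (b).* We build groups of classifiers whose majority vote errs almost twice as often as each member. We then make the posterior fall on one group.

**Constants.** Since $2\mu<H(\mu)<2(1-\kappa)<1$, we can choose $a$ with
$$\max(a_0,2\mu)<a<2(1-\kappa).$$
Then $1-a/2>\max(\kappa,2^{-a})$. By continuity, there are a rational $b\in(1/2,1)$, an $\alpha\in(0,1)$ and a number $m_0$ with
$$m:=\big(1-a+a(1-b)^\alpha\big)^{1/\alpha}>m_0>\max(\kappa,b^a).$$
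Choose a positive integer $d$ such that $bd$ is an integer. Choose $\delta>0$ with $2b(1-b)+\delta<1/2$.

**The problem.** The input $X$ has the following independent coordinates:

- a fair bit, which is also the label;
- a bit $B_0\sim\text{Bernoulli}(\mu)$;
- for each $j\ge1$, a bit $B_j\sim\text{Bernoulli}(a)$, a uniform $U_j\in\{1,\dots,2^j\}$ and a uniform $D_j\in\mathbb Z_d$.

The classifier $c_0$ errs exactly when $B_0=1$. Group $j$ has one classifier $c_{j,s}$ for each map $s:\{1,\dots,2^j\}\to\mathbb Z_d$. This classifier errs exactly when
$$B_j=1\quad\text{and}\quad s(U_j)+D_j\in\{0,\dots,bd-1\}\pmod d .$$
Its error is $ab>\mu$, so the least error in the class is $\mu$.

Let $(T_j)$ be a unit-rate Poisson process independent of the data. Before normalization, give $c_0$ prior weight $1$, and spread weight $T_j^{-1/\alpha}$ uniformly over group $j$. The total weight is almost surely finite.

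**Group likelihoods.** Let $F_j$ be the likelihood of the $n$ observations, averaged over group $j$ and integrated over $t$. Let $N_j$ count the observations with $B_j=1$. Put
$$r(t)=(1-b)(1-t)+bt,\qquad \tilde F_j=\int_0^1(1-t)^{n-N_j}\,r(t)^{N_j}\rho(t)\,dt .$$
The $\tilde F_j$ are i.i.d. in $j$, and $E[F_j\mid N_j]=\tilde F_j$.

If the sampled values of $U_j$ are distinct, then $F_j=\tilde F_j$. With probability at least $1-n^22^{-n}$, this holds for all $j>n$.

Since $1-b\le r(t)\le b$,
$$\frac{\rho_0(1-b)^{N_j}}{n+1}\le\tilde F_j\le b^{N_j}.$$
Consequently $v=E\tilde F_1^\alpha$ satisfies $v^{1/\alpha}\ge\rho_0m^n/(n+1)$.

With probability tending to one, each of the following is at most $m_0^n$, which is $o(v^{1/\alpha})$:

- The integrated likelihood of $c_0$. It is at most $2^{-nH(\hat e_n(c_0))}=\kappa^ne^{o(n)}$.
- Every $\tilde F_j$ and $F_j$ with $j\le n$. Apply Hoeffding's inequality to $N_j$, then the conditional Markov inequality to $F_j$, and take a union bound.
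- The part of any $\tilde F_j$ that comes from $t>1-b$. It is at most $b^n$.

**One group dominates.** Apply Lemma C(ii) with $V_j=\tilde F_j^\alpha$, and combine it with these bounds and the finiteness of the total prior weight. For all large $n$, with probability bounded away from zero, there is a $J>n$ such that
$$\Pi_n(\text{group }J,\ t\le1-b)\ge1-\delta .$$

On this event, consider a fresh point with $B_J=1$ whose value of $U_J$ is not in the sample. Given group $J$ and $t$, the value $s(U_J)$ is still uniform under the posterior. The predictive probability of the true label is therefore $r(t)$. For $t\le1-b$, this is at most $r(1-b)=2b(1-b)$.

Overall, the true label gets predictive probability at most $2b(1-b)+\delta<1/2$, and the Bayes classifier errs. Thus, for large $n$,
$$e(c_n^{\mathrm B})\ge a(1-n2^{-n})\ge a_0 .$$

Finally, fix a realization of $(T_j)$ by the reverse Fatou and Hewitt–Savage argument at the end of Section 3. This proves both claims. ∎
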